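\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\p}{\mathbb{P}}
\renewcommand{\k}{\mathrm{k}}
\newcommand{\Dec}{\mathrm{Dec}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Decomposition groups via pencils]{The decomposition groups of lines, conics\\ and rational cubics via pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducat, Hed\'en and Zimmermann factored the Cremona transformations preserving a conic or a rational cubic into quadratic maps preserving that curve. We give a short direct proof, which treats lines, conics and cubics together and quotes no earlier generation theorem. We also show that one cuspidal cubic in characteristic~3 must be removed from the statement.
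\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

The ground field $\k$ is algebraically closed. A quadratic birational map of $\p^2$ is \emph{elementary} if its three base points are proper points of the plane. The \emph{decomposition group} $\Dec(X)$ of an irreducible curve $X\subset\p^2$ consists of the birational maps of $\p^2$ that send $X$ birationally onto itself.

\begin{definition}
A cubic is \emph{exceptional} if $\k$ has characteristic 3 and the cubic is projectively equivalent to $V(x^3-y^2z)$.
\end{definition}

Every smooth point of an exceptional cubic is a flex, because the line $z=c^3y$ cuts out $(x-cy)^3$.

\subsection{Motivation}

\subsubsection{The line}
Blanc--Pan--Vust \cite[Question 4.1.2]{BPV} asked whether the decomposition group of a line is generated in degrees 1 and 2. Hed\'en--Zimmermann \cite{HZ} proved that linear and elementary quadratic maps suffice. They begin with a factorisation given by the Noether--Castelnuovo Theorem and rewrite it in several stages.

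\subsubsection{Conics and cubics}
Ducat--Hed\'en--Zimmermann \cite[Theorems 2 \& 3]{DHZ} extended this to conics and, in characteristic $\neq2$, to rational cubics. Their proof raises the degree one step at a time. It passes from the line to the conic by moving base points. It then studies the orbits of triples of base points, in order to dispense with the generators that contract a tangent of the conic \cite[Proposition 3.5]{DHZ}. Finally it passes from the conic to the cubic, with separate configurations for a node and a cusp.

\subsection{Main results}

\begin{theorem}\label{main}
Let $X\subset\p^2$ be a line, a smooth conic or a rational cubic. If $X$ is cuspidal, assume that $\operatorname{char}\k\neq2$ and that $X$ is not exceptional. Then every element of $\Dec(X)$ is a product of elementary quadratic maps belonging to $\Dec(X)$.
\end{theorem}

This covers every case of \cite[Theorems 2 \& 3]{DHZ} apart from the exceptional cubic, and adds the nodal cubic in characteristic 2. The omitted case is false:

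\begin{theorem}\label{false}
If $X$ is an exceptional cubic, then $\Dec(X)$ is not generated by its linear and elementary quadratic elements.
\end{theorem}

The discrepancy comes from \cite[Remark 1.2]{DHZ}, where all cuspidal cubics are taken to be projectively equivalent. In characteristic 3 there are two classes.

To prove Theorem~\ref{main} we let $\Dec(X)$ act on a graph of pencils (\S~\ref{propSection}). The equation of $X$ enters only in \S~\ref{jonqSection}, where the stabiliser of a vertex is obtained from the single formula $z\mapsto mn/(z-\ell)$. What remains is the connectedness of the graph, a birational statement which is the same for all the curves in question.

\begin{remark}
If the theorem of \cite{HZ} is granted, as it is in \cite{DHZ}, then connectedness takes a few lines (Remark~\ref{shortcut}) and the proof ends with \S~\ref{jonqSection}. We prove connectedness from scratch in \S~\ref{graphSection}, so neither \cite{HZ} nor the Noether--Castelnuovo Theorem is needed.
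\end{remark}

\begin{remark}
Several ideas are borrowed. The graph is a relative of Wright's complex \cite{W}. Writing a degenerate quadratic map as a product of two elementary ones, as in Lemma~\ref{scaling}, is classical and is also done in \cite[\S~3]{HZ}. Lemma~\ref{descent} is Castelnuovo's descent on ruled surfaces (see \cite[Chapter 2]{KSC}) with a constraint on $X^2$ added. Lowering a path at its highest points is the method of \cite[Proposition 2.6]{HZ}. The proof of Theorem~\ref{false} adapts \cite[Lemma 5.1]{DHZ}, which concerns curves of degree $\geq4$.
\end{remark}

\section{The main Proposition}\label{propSection}

\begin{definition}
A \emph{pencil} is a subfield $\k(s)\subset\k(\p^2)$ such that $\k(\p^2)=\k(s,t)$ for some $t$. Two pencils are \emph{adjacent} if together they generate $\k(\p^2)$. A pencil $\k(s)$ is \emph{horizontal} if $s|_X\colon X\dashrightarrow\p^1$ is birational. We write $\Gamma_0$ for the graph of horizontal pencils.
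\end{definition}

\begin{proposition}\label{mainProp}
Let $F_0$ be a vertex of $\Gamma_0$ and let $G\subset\Dec(X)$ be a subgroup. Assume that:
\begin{enumerate}
\item[(A)] some element of $G$ moves $F_0$ to an adjacent pencil;
\item[(B)] $G$ contains the stabiliser of $F_0$ in $\Dec(X)$;
\item[(C)] $\Gamma_0$ is connected.
\end{enumerate}
Then $G=\Dec(X)$.
\end{proposition}

\begin{proof}
Two adjacent horizontal pencils have generators $s,t$ with $s|_X=t|_X$. The birational map $(s,t)\colon\p^2\dashrightarrow\p^1\times\p^1$ takes them to the two rulings and takes $X$ to the diagonal. So $\Dec(X)$ is transitive on the oriented edges of $\Gamma_0$. By (A) and (B) the orbit $GF_0$ therefore contains all neighbours of $F_0$, and hence all neighbours of each of its vertices. By (C), $G$ is transitive on $\Gamma_0$, and (B) gives $G=\Dec(X)$.
\end{proof}

Until the end of \S~\ref{graphSection}, $X$ is as in Theorem~\ref{main} and has degree $e$. We choose coordinates in which $X$ has multiplicity $e-1$ at $O=(0:0:1)$. The pencil $F_0=\k(x/y)$ of lines through $O$ is then horizontal. Let $G$ be the group of all products of elementary quadratic elements of $\Dec(X)$. Theorem~\ref{main} follows from Lemmas~\ref{lemA}, \ref{lemB} and \ref{lemC}, which establish (A), (B) and (C) respectively.

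\begin{remark}\label{shortcut}
Here is how (C) follows from \cite{HZ}; we will not use this. The map $z\mapsto z-f$ (notation of \S~\ref{jonqSection}) takes $X$ to a line, so we may assume that $X$ is a line. The pencils of lines centred off $X$ are mutually adjacent vertices of $\Gamma_0$. A linear or elementary quadratic element of $\Dec(X)$ takes one of them to another (in the quadratic case use a base point off $X$). By \cite{HZ}, $\Dec(X)$ thus preserves their connected component. It is also transitive on vertices, since for any vertex $\k(s)$ we can write $\k(\p^2)=\k(s,t)$ with $t|_X=0$.
\end{remark}

\section{Quadratic maps and the pencil $F_0$}\label{jonqSection}

An irreducible curve of degree $e$ with multiplicity $e-1$ at $O$ has the form
\[ X_f=V(Dz-N),\qquad f=N/D, \]
where $N,D\in\k[x,y]$ are coprime forms of degrees $e$ and $e-1$. The \emph{type} of $D$ is its degree together with its number of distinct roots. It records whether $X_f$ is a line, a conic, a nodal cubic or a cuspidal cubic. We abbreviate the map $(x:y:z)\mapsto(x:y:h)$ to $z\mapsto h$.

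\begin{remark}\label{forms}
By partial fractions, a linear map fixing $O$ brings $f$ to one of the forms
\[ x,\qquad \frac{x^2}{y},\qquad \frac{x^2}{y}+\frac{y^2}{x},\qquad \frac{x^3}{y^2}+\beta\,\frac{x^2}{y}. \]
In characteristic $\neq3$ we can make $\beta=0$ by completing the cube. In characteristic 3 the value $\beta=0$ gives the exceptional cubic, and any other value can be scaled to 1. So if $X_f$ has the same type as $X$, then a linear map fixing $O$ takes it to $X$, \emph{provided that $\beta\neq0$ in the cuspidal case in characteristic 3}.
\end{remark}

\subsection{Proof of statement (A)}

Let $H$ denote the class of a line section. Suppose that the base points $P_1,P_2,P_3$ of an elementary quadratic map $\phi$ are smooth points of a cubic. Once they are blown up, each contracted line has intersection number 1 with the cubic. So $\phi$ maps the cubic isomorphically onto its image, and on the cubic we have
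\begin{equation}\label{pullback}
\phi^*H\sim2H-P_1-P_2-P_3 .
\end{equation}

\begin{lemma}\label{lemA}
Some elementary quadratic map $\sigma\in\Dec(X)$ moves $F_0$ to an adjacent pencil.
\end{lemma}

\begin{proof}
Let $\phi$ be a quadratic map whose base points $P_1,P_2,P_3$ are $e$ general points of $X$ and $3-e$ general points of $\p^2$. Then $\phi(X)$ has degree $e$, and it has the same type as $X$ because $\phi$ is a local isomorphism at $O$. It is not exceptional: if $e=3$ and $P\in X$ is a fixed smooth point, then the class \eqref{pullback} differs from $3P$ for general $P_3$, so $\phi(P)$ is not a flex.

By Remark~\ref{forms} there is a linear map $\lambda$ such that $\sigma=\lambda\phi$ preserves $X$ and fixes $O$. The pullback of $F_0$ by $\sigma$ is the pencil of conics through $O,P_1,P_2,P_3$. This has degree 1 on a general line through $O$, so it is adjacent to $F_0$.
\end{proof}

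\subsection{Proof of statement (B)}

Let $\mathcal F$ be the set of $f\neq0$ such that $X_f$ is projectively equivalent to $X$. For $f,g\in\mathcal F$, call a Cremona transformation taking $X_f$ to $X_g$ \emph{admissible} if it is a composition of linear and elementary quadratic maps under which all successive images of $X_f$ are projectively equivalent to $X$. Every linear $\lambda\in\Dec(X)$ lies in $G$, since $\lambda=(\lambda\sigma)\sigma^{-1}$. Inserting linear maps between the factors, we see that every admissible map from $X$ to $X$ lies in $G$.

\begin{lemma}\label{inversion}
Let $f=N/D\in\mathcal F$. We can write
\[ N=\ell D+mD' \]
with $\ell,m$ linear forms, $m\neq0$, and $D'$ of the same type as $D$. Either one of $D'$ and $m$ may be prescribed, as long as it is prime to $D$. For any such expression and a general linear form $n\in\k[x,y]$, the \emph{inversion}
\[ z\mapsto\frac{mn}{z-\ell} \]
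is an elementary quadratic map taking $X_f$ to $X_g$, where $g=nD/D'\in\mathcal F$.
\end{lemma}

\begin{proof}
The expression clearly exists if $e=1$, so let $e\geq2$. Then $mD'=N-\ell D$ is automatically non-zero and prime to $D$. If $D'$ is given, the linear map $(\ell,m)\mapsto\ell D+mD'$ has a kernel of dimension $3-e$, so it is onto the $(e+1)$-dimensional space of forms of degree $e$. If $m$ is given, choose $\ell$ so that $m$ divides $N-\ell D$, and call the quotient $D'$. Replacing $\ell$ by $\ell-cm$ replaces $D'$ by $D'+cD$. For $D=xy$ a general $c\in\k$ gives two distinct roots. For $D=y^2$ a suitable $c$ completes the square, as $\operatorname{char}\k\neq2$.

The inversion is $\big(x(z-\ell):y(z-\ell):mn\big)$, with base points $O$, $V(m,z-\ell)$ and $V(n,z-\ell)$. It takes $X_f$ to $X_g$ because $f-\ell=mD'/D$. Remark~\ref{forms} gives $g\in\mathcal F$: in the cuspidal case take coordinates with $D=x^2$ and $D'=y^2$, and then $\beta\neq0$ for general $n$.
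\end{proof}

\begin{lemma}\label{scaling}
Let $f,g\in\mathcal F$ have the same denominator $D$, and let $a\in\k(x/y)^\times$ be such that $g-af$ has no pole at the roots of $D$. Then $z\mapsto g+a(z-f)$ is an admissible map from $X_f$ to $X_g$.
\end{lemma}

\begin{proof}
The function $a$ has no zero or pole at the roots of $D$, so it is a product of quotients $m'/m$ of linear forms prime to $D$. For the first quotient write $f=\ell+mD'/D$ as in Lemma~\ref{inversion}, and put $f'=m'D'/D$. Suppose that $f'\in\mathcal F$. Then the inversions $z\mapsto mn/(z-\ell)$ and $z\mapsto m'n/z$ take $X_f$ and $X_{f'}$ to the same curve. The first followed by the inverse of the second is the admissible map
\[ z\mapsto\frac{m'}{m}(z-\ell)=f'+\frac{m'}{m}(z-f), \]
and $f'-\frac{m'}{m}f$ has no pole at the roots of $D$. Repeating this for each quotient gives an admissible map $z\mapsto h+a(z-f)$, where $h$ has denominator $D$ and $h-af$ has no pole at the roots of $D$. Now $g-h$ has no poles at all, so it is a linear form, and we finish with $z\mapsto z+g-h$.

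The condition $f'\in\mathcal F$ is automatic at each step unless $X$ is cuspidal in characteristic 3. In that case let $D=y^2$ and use a factorisation
\[ a=\frac{r}{m_1}\cdot\frac{m_1'}{m_2}\cdots\frac{m_j'}{r},\qquad r=x+cy. \]
The last function $h$ has the same polar part as $g$. Each earlier one has the same polar part at $y=0$ as $rb$, where $b\in\k(x/y)$ is independent of $c$ and has a double pole there. Its coefficient of $x^2/y$ is therefore non-zero for general $c\in\k$, and Remark~\ref{forms} applies.
\end{proof}

\begin{lemma}\label{lemB}
Every $\tau\in\Dec(X)$ that preserves $F_0$ lies in $G$.
\end{lemma}

\begin{proof}
We may assume that $X=X_f$ with $f=N/D\in\mathcal F$. Let $J\subset\Dec(X)$ be the subgroup fixing the function $x/y$. In the coordinate $w=y/(z-f)$ the curve $X$ is $w=\infty$, so $J$ is the affine group $\{w\mapsto aw+b\}$ over the field $\k(x/y)$. We first show that $J\subset G$.

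Write $a\equiv1\bmod D$ if $a-1$ vanishes on the divisor of $D$ in $\p^1$. By Lemma~\ref{scaling} with $g=f$, the group $G$ contains the homotheties with centre $w=0$ and ratio $\equiv1\bmod D$. Now take an inversion from $X_f$ to a curve with denominator $D'$, apply the same argument to that curve, and conjugate back. The inversion sends $z=\ell$ to $z=\infty$, so $G$ also contains the homotheties with centre $w=y/(\ell-f)\neq0$ and ratio $\equiv1\bmod D'$.

As $D$ and $D'$ are coprime, weak approximation shows that every element of $\k(x/y)^\times$ is a product of two such ratios. So every ratio occurs in $G\cap J$. The commutator of two non-trivial homotheties with different centres is a non-trivial translation, and its conjugates under $G\cap J$ give all the others. Hence $J\subset G$.

In general $\tau=\lambda\rho$, where $\lambda$ is a linear change of $x,y$ and $\rho$ fixes $x/y$. Then $\rho(X)=\lambda^{-1}(X)=X_g$ for some $g\in\mathcal F$. Two inversions, passing through a denominator prime to those of $f$ and $g$, take $X_f$ to some $X_h$ where $h$ has the denominator of $g$. Lemma~\ref{scaling} with $a=g/h$ takes $X_h$ to $X_g$. The composition $\rho'$ is admissible and fixes $x/y$. Thus $\lambda\rho'\in G$ and $\rho'^{-1}\rho\in J$, and their product $\tau$ lies in $G$.
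\end{proof}

\section{The graph of pencils}\label{graphSection}

Call a pencil $\k(s)$ \emph{vertical} if $s|_X\colon X\dashrightarrow\p^1$ is constant, and let $\Gamma\supset\Gamma_0$ be the graph of all horizontal and vertical pencils. Any pencil $\k(t)$ adjacent to a vertical pencil $\k(s)$ lies in $\Gamma$. Indeed, if $t|_X$ is not constant then the birational map $(s,t)$ does not contract $X$, so it maps $X$ birationally onto a fibre.

We first connect $\Gamma$, and then remove the vertical pencils from a path.

\subsection{Paths in $\Gamma$}

\begin{lemma}\label{descent}
The graph $\Gamma$ is connected.
\end{lemma}

\begin{proof}
Fix a horizontal pencil $\Lambda$. For any pencil $F$, let $\Lambda\cdot F$ be the intersection number on a smooth projective model where both are morphisms. It is positive unless $F=\Lambda$. So it is enough to show that each $F\in\Gamma$ with $a=\Lambda\cdot F>0$ has a neighbour $F'\in\Gamma$ with $\Lambda\cdot F'<a$.

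Let $S$ be a birational model of $\p^2$ which is a Hirzebruch surface with ruling $F$. On $S$ we regard $\Lambda$ as a linear system without fixed part. After resolution its general member is a smooth rational curve of self-intersection 0. The multiplicities $m_i$ of its base points, proper or infinitely near, therefore satisfy
\begin{equation}\label{noether}
\sum m_i^2=\Lambda^2,\qquad \sum m_i=-K_S\cdot\Lambda-2 .
\end{equation}
The \emph{link} at a point of $S$ blows up the point and contracts the fibre through it. At a point of multiplicity $m$ it adds $(a-m)^2-m^2=a(a-2m)$ to $\Lambda^2$. If $F$ is horizontal then $X$ is a section of $S$, and the link adds $-1$ or $1$ to $X^2$ according as the point is on or off $X$. Choose $S$ with $\Lambda^2$ minimal, subject to the constraint $X^2\leq2$ when $F$ is horizontal. We claim that
\begin{equation}\label{average}
\sum m_i^2\leq\frac a2\sum m_i .
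\end{equation}
This is clear unless the largest multiplicity $m$, attained at a point $Q\in S$, exceeds $a/2$. In that case the link at $Q$ must violate the constraint, so $F$ is horizontal, $X^2=2$ and $Q\notin X$. Intersecting with $F$ and $X$ shows that $-K_S\equiv2X$. As $\Lambda$ is horizontal, the multiplicities of the base points on $X$ and its strict transforms add up to $\Lambda\cdot X-1=\frac12\sum m_i$. Moreover each $P\in X$ has multiplicity at most $a-m$. If $P$ and $Q$ share a fibre this follows from $\Lambda\cdot F=a$, and otherwise it follows from minimality, since the links at $P$ and $Q$ together preserve $X^2$. So half of $\sum m_i$ comes from multiplicities $\leq a-m$ and the other half from multiplicities $\leq m$. This proves \eqref{average}.

The class $2\Lambda+aK_S$ has degree 0 on $F$, so it is a multiple of $F$. By \eqref{noether} and \eqref{average} it has negative degree on $\Lambda$, so it is a negative multiple. Let $E$ be a section with $E^2=-r\leq0$. Then
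\[ 0\leq2\Lambda\cdot E<-aK_S\cdot E=a(2-r), \]
so $r\leq1$. If $r=0$, let $F'$ be the other ruling; then $\Lambda\cdot F'<a$. If $r=1$, contract $E$ to obtain a plane in which $F$ is a pencil of lines and $\Lambda$ has degree $d=\Lambda\cdot(E+F)<3a/2$. In this plane \eqref{noether} reads $\sum m_i^2=d^2$ and $\sum m_i=3d-2$, so some proper point has multiplicity $>d/3$. The pencil $F'$ of lines through that point satisfies $\Lambda\cdot F'<2d/3<a$. In particular it differs from $F$, and so is adjacent to $F$.

If $F$ is vertical then $F'\in\Gamma$ automatically. Otherwise $X\equiv E+jF$ with $2j-r=X^2\leq2$, and $F'$ has degree at most $X\cdot(E+rF)=j\leq1$ on $X$. So again $F'\in\Gamma$.
\end{proof}

\subsection{Proof of statement (C)}

Let $v$ denote the order of vanishing along $X$. A vertical pencil has a generator $s$ with $v(s)>0$. The number $v(s)$ does not depend on the choice, and we call it the \emph{height} of the pencil. Horizontal pencils have height 0. A generator is \emph{normalised} if its order equals the height.

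\begin{lemma}\label{peak}
Let $F\in\Gamma$ have height $n>0$. Any two neighbours of $F$ of height $<n$ are joined by a path in $\Gamma$ with all heights $<n$.
\end{lemma}

\begin{proof}
Let $s$ be a normalised generator of $F$, so that $v(\k(s)^\times)=n\mathbb Z$. Let $T$ be the set of normalised generators of the neighbours of height $<n$. For $t,t'\in T$ write $t\sim t'$ if their pencils are joined by a path as required. Every $t\in T$ satisfies
\begin{equation}\label{nocancel}
v(t-b)\leq v(b)\quad\text{for all }b\in\k(s),
\end{equation}
because either $0<v(t)<n$, or $t$ is non-constant on $X$ while $b$ is constant.

Put $\epsilon=s$ if $v(t)>0$ and $\epsilon=1$ if $v(t)=0$. For $\gamma\in\k^\times$, each of
\[ \gamma t,\qquad(1+\gamma s)^{\pm1}t,\qquad t+\epsilon,\qquad\epsilon/t \]
lies in $T$ and generates either $\k(t)$ or an adjacent pencil. The first two give $t\sim ut$ for every $u\in\k(s)$ with $v(u)=0$, and then $t\sim u(t/u+\epsilon)=t+u\epsilon$. Any $b\in\k(s)$ with $v(b)\geq v(t)$ is a sum of two such terms $u\epsilon$, so $t\sim t+b$.

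Now let $t,t'\in T$ and write $t'=(at+b)/(ct+d)$ over $\k(s)$. After replacing $t$ by $\epsilon/t$ if necessary, we have $v(d)\geq v(ct)$. We may then replace $t$ by $\epsilon/(t+d/c)$, which reduces us to the case $t'=at+b$. Applying \eqref{nocancel} to $t'$ gives $v(at)\leq v(b)$, so we may replace $t$ by $t+b/a$ and assume that $t'=at$. Then $|v(a)|<n$, so $v(a)=0$ and $t\sim t'$.
\end{proof}

\begin{lemma}\label{lemC}
The graph $\Gamma_0$ is connected.
\end{lemma}

\begin{proof}
Join two horizontal pencils by a path in $\Gamma$, and suppose that its greatest height is $n>0$. We show how to lower $n$.

Suppose that two consecutive pencils have height $n$, with normalised generators $s$ and $t$. If $t/s$ is non-constant on $X$, put $c=\delta=0$. Otherwise let $c\in\k$ be its value on $X$, and put $\delta=0$ if $v(t/s-c)\leq n$ and $\delta=1$ if not. Then
\[ u=t/s-c+\delta t \]
generates a pencil of height $\leq n$ adjacent to both $\k(s)$ and $\k(t)$, and we insert it between them. The non-zero 2-form $ds\wedge dt$ has order $\geq0$ along $X$. The forms attached to the two new edges,
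\[ ds\wedge du=(1/s+\delta)\,ds\wedge dt,\qquad du\wedge dt=-(t/s^2)\,ds\wedge dt, \]
have order smaller by $n$. So after finitely many insertions no two consecutive pencils have height $n$. Lemma~\ref{peak} now lets us bypass every pencil of height $n$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The exceptional cubic}

Let $\operatorname{char}\k=3$ and $X=V(x^3-y^2z)$. The cusp is $O$. The flex tangents $z=c^3y$ and the cuspidal tangent $y=0$ all pass through $Q=(1:0:0)$.

\begin{proof}[Proof of Theorem~\ref{false}]
The involution $z\mapsto2x^3/y^2-z$ of \cite[\S~4.2]{DHZ} belongs to $\Dec(X)$ and does not preserve the pencil $\k(z/y)$ of lines through $Q$. Linear elements of $\Dec(X)$ fix $Q$. So it suffices to show that every elementary quadratic map $\sigma\in\Dec(X)$ preserves this pencil.

The multiplicities of $X$ at the base points of $\sigma$ add up to 3. Suppose that these are three smooth points $P_1,P_2,P_3$. Then $\sigma$ restricts to an automorphism of $X$, and $\sigma^*H\sim H$ because $H\sim3P$ for every smooth point $P$. By \eqref{pullback} we get $P_1+P_2+P_3\sim H$, so the base points are collinear, which is absurd.

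Hence the base points are $O$, a smooth point $P\in X$ and a point $R\notin X$. Likewise $\sigma^{-1}$ has base points $O$, $P'\in X$ and $R'\notin X$. The lines $\overline{PR}$, $\overline{OR}$, $\overline{OP}$ have $2$, $1$, $0$ residual intersections with $X$, so they are contracted to $O$, $P'$, $R'$ respectively. A cusp has only one branch, so the two residual intersections on $\overline{PR}$ coincide. Thus $\overline{PR}$ is tangent to $X$ at a smooth point. That point is a flex, so it is $P$, and $\sigma|_X$ sends $P$ to $O$.

By symmetry $\sigma|_X$ sends $O$ to $P'$. The residual intersection on $\overline{OR}$ is therefore $O$ itself, which means that $\overline{OR}$ is the cuspidal tangent. So $R=\overline{OR}\cap\overline{PR}=Q$, and by symmetry $R'=Q$. Since $\sigma$ takes the lines through $R$ to the lines through $R'$, it preserves the pencil.
\end{proof}

\end{document}
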